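# The truncated power family of isotropic correlation functions: the Kuttner–Golubov problem in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The function $(1-\|\mathbf x\|^\lambda)_+^\kappa$, $0<\lambda<2$, is positive definite on $\mathbb R^d$ if and only if $\kappa\ge k_d(\lambda)$, and the Kuttner–Golubov problem asks for $k_d$. It is classical that $k_d(\lambda)\ge\lambda+(d-1)/2$. We prove that this bound is the exact value for every $\lambda<2$ once $d$ is large. Equality holds up to $\lambda=2-(a_*+o(1))d^{-2/3}$ and fails beyond, where $a_*$ is the least amount of smoothing by a Landau density that makes the Airy function non-negative. In the remaining range we find the asymptotic behavior of $k_d(\lambda)$ as $\lambda\to2$, uniformly in $d$. In each fixed dimension, $k_d(\lambda)\sim|\log(2-\lambda)|/(1-\log2)$.

## 1. Introduction

Let $\Phi_d$ be the class of continuous $\rho:[0,\infty[\to\mathbb R$ for which $\rho(\|\mathbf x\|)$ is positive definite on $\mathbb R^d$. Its normalized members are the correlation functions of isotropic random fields and the characteristic functions of spherically symmetric distributions. By Schoenberg's theorem [13], $\varphi(t^2)$ lies in every $\Phi_d$ exactly when $\varphi$ is completely monotonic.

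Berg, Mateu and Porcu [2] used this theorem to study the Dagum family. One attraction of that family is a parameter which controls the behavior at the origin, and hence the fractal dimension of the field. Complete monotonicity involves derivatives of all orders, however, and excludes compact support. In a given dimension, the corresponding question is how many monotone derivatives of $\varphi$ force $\varphi(t^\lambda)\in\Phi_d$. By Williamson's representation [15], this is a question about the truncated power

$$\rho_{\lambda,\kappa}(t)=(1-t^\lambda)_+^\kappa,\qquad \lambda,\kappa>0. \tag{1.1}$$

Kuttner [9], for $d=1$, and Golubov [7] met these functions as the multipliers of Riesz means. They are never positive definite for $\lambda\ge2$. For $0<\lambda<2$ there is a finite, increasing function $k_d$ such that

$$\rho_{\lambda,\kappa}\in\Phi_d\iff\kappa\ge k_d(\lambda),\qquad\text{and}\qquad k_d(\lambda)\ge\kappa_0:=\lambda+\frac{d-1}2; \tag{1.2}$$

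see also [5, 16]. The value $k_d(1)=(d+1)/2$ gives Askey's model [1]. Gneiting [5] obtained upper estimates for $k_d$. Gneiting, Konis and Richards [6] estimated $k_1$ numerically and proved that $k_1(2-1/n)\le n$ for odd $n\ge3$. To our knowledge, no exact value with $1<\lambda<2$ has been published, in any dimension.

The main result is Theorem 4. It shows that $k_d(\lambda)=\kappa_0$ on an interval which exhausts $]0,2[$ as $d\to\infty$, locates the end of this interval, and gives the scaling limit of $k_d$ there. Theorem 3 describes $k_d$ closer to $\lambda=2$, for all $d\ge1$. Together they determine $k_d(\lambda)$ asymptotically whenever $d\to\infty$ or $\lambda\to2$, with $\lambda\ge1$. They do not give its value for a fixed small $d$ and a fixed $\lambda\in\,]1,2[$, and the constants in the proofs are not explicit.

The tools are classical: products of gamma functions viewed as moments (cf. [8]), Cramér's exponential tilting, and the estimate of a heavy tail by a single large jump. They are applied to a factorization of the spectral density into a Bessel function and an infinitely divisible law.

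Section 2 contains this factorization. Section 3 introduces the limiting family of functions. Section 4 examines the sign of the spectral density in high dimension, and Section 5 derives the results on $k_d$. Section 6 compares them with the completely monotonic case.

## 2. Spectral densities and infinitely divisible laws

Let $\Omega_d(x)=\Gamma(d/2)(2/x)^{d/2-1}J_{d/2-1}(x)$. Then $\rho_{\lambda,\kappa}\in\Phi_d$ if and only if

$$S(x)=\int_0^1(1-t^\lambda)^\kappa\,\Omega_d(xt)\,t^{d-1}\,dt\ge0,\qquad x>0.$$

As $x\to\infty$, the endpoint $t=0$ contributes a term of order $x^{-d-\lambda}$, and $t=1$ contributes an oscillating term of order $x^{-(d+1)/2-\kappa}$. This explains the bound in (1.2). From now on $\kappa\ge\kappa_0$, so $S(x)=O(x^{-d-\lambda})$. Put

$$p(u)=\frac{4e^{du}S(2e^u)}{\Gamma(d/2)\Gamma(\kappa+1)},\qquad u\in\mathbb R.$$

By the *transform* of a function $f$ we mean $\int f(u)e^{-su}\,du$. The Mellin transform of $J_{d/2-1}$ and the beta integral show that $p$ has the transform

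$$M(s)=\frac{\Gamma(\frac{d-s}2)\,\Gamma(1+\frac s\lambda)}{\Gamma(1+\frac s2)\,\Gamma(\kappa+1+\frac s\lambda)},\qquad-\lambda<\Re s<d. \tag{2.1}$$

With $\nu=\kappa+d/2$, the corresponding pair for $\lambda=2$ is

$$p_2(u)=2e^{(d/2-\kappa)u}J_\nu(2e^u),\qquad B(s)=\frac{\Gamma(\frac{d-s}2)}{\Gamma(\kappa+1+\frac s2)}. \tag{2.2}$$

Malmstén's formula gives, for $\alpha,\alpha',c>0$,

$$\log\frac{\Gamma(\alpha+s/c)\Gamma(\alpha')}{\Gamma(\alpha)\Gamma(\alpha'+s/c)}=\int_0^\infty(e^{-sy}-1)\frac{e^{-\alpha cy}-e^{-\alpha'cy}}{1-e^{-cy}}\,\frac{dy}y. \tag{2.3}$$

We write $H_\kappa(z)=(1-e^{-\kappa z})/(e^z-1)$. This function decreases, being the product of $z/(e^z-1)$ and $(1-e^{-\kappa z})/z$.

The case $\lambda\le1$ yields to the familiar comparison with squares of Bessel functions, as in Gasper [4]; see [3] for related criteria. We include it for completeness.

**Theorem 1.** *If $0<\lambda\le1$ and $\kappa_0\ge1$, then $k_d(\lambda)=\kappa_0$. In particular, this holds for all $\lambda\le1$ when $d\ge3$.*

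**Proof.** Take $\kappa=\kappa_0$. By the Weber–Schafheitlin integral [14, §13.41], the non-negative function $e^{(1-\lambda)u}J_{(d+\lambda-1)/2}(2e^u)^2$ has a transform proportional to

$$M_1(s)=\frac{\Gamma(\frac{d-s}2)\Gamma(\frac{\lambda+s}2)}{\Gamma(\frac{\lambda+1+s}2)\Gamma(\kappa+\frac{1+s}2)}.$$

By (2.3), $M/M_1$ is a positive multiple of $\exp\int_0^\infty(e^{-sy}-1)k(y)\,dy/y$, where

$$k(y)=\frac{e^{-\lambda y}-e^{-y}}{e^y+1}+e^{-\lambda y}H_{\kappa-1}(\lambda y)-e^{-y}H_{\kappa-1}(2y)\ge0.$$

Thus $M/M_1$ is the transform of a positive measure, and $p\ge0$. $\square$

From here on $1\le\lambda<2$. We put

$$\varepsilon=2-\lambda,\qquad\eta=\frac1\lambda-\frac12\in[\varepsilon/4,\varepsilon/2],\qquad R=\frac MB,\qquad L(s)=\frac{\Gamma(1+s/\lambda)}{\Gamma(1+s/2)}.$$

By (2.3), $R(s)=\mathbb Ee^{-sY}$, where $Y\ge0$ is compound Poisson with Lévy density

$$g(y)=\frac{H_\kappa(\lambda y)-H_\kappa(2y)}y.$$

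Hence

$$p(u)=\mathbb E\,p_2(u-Y). \tag{2.4}$$

Likewise, $L$ is the transform of half the logarithm of a positive $\lambda/2$-stable variable [17]. This law is infinitely divisible, with Lévy density

$$\ell(y)=\frac1y\Big(\frac1{e^{\lambda y}-1}-\frac1{e^{2y}-1}\Big),\qquad y>0.$$

**Lemma 1.** *For $y>0$, we have $g(y)\le\varepsilon/y^2$ and $\ell(y)\ge\varepsilon e^{-\lambda y}/(4y^2)$. For $y\ge1/\kappa$, we have $g(y)\ge\ell(y)/4$.*

**Proof.** We have

$$-H_\kappa'(z)=H_\kappa(z)\Big(\frac1{1-e^{-z}}-\frac\kappa{e^{\kappa z}-1}\Big)\le\frac{e^z}{(e^z-1)^2}\le\frac1{z^2}.$$

If $\kappa z\ge1$, then $\kappa/(e^{\kappa z}-1)\le(e-1)^{-1}(1-e^{-z})^{-1}$, so $-H_\kappa'(z)\ge\frac14e^z/(e^z-1)^2$. Integration over $[\lambda y,2y]$ gives both bounds on $g$. Finally,

$$y\ell(y)=\frac{e^{-\lambda y}(1-e^{-\varepsilon y})}{(1-e^{-\lambda y})(1-e^{-2y})},$$

and we use $1-e^{-\varepsilon y}\ge\varepsilon(1-e^{-y})$ and $1-e^{-\lambda y}\le2y$. $\square$

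**Lemma 2.** *Let $0\le\sigma<d$, $N=\kappa+1-d/2+\sigma$ and $D=2\kappa+2+\sigma$. With an absolute constant $c>0$,*

$$|B(\sigma+i\tau)|\le B(\sigma)\,(1+\tau^2/D^2)^{-N/2},$$

$$|R(\sigma+i\tau)|\le R(\sigma)\exp\Big(-c\,\varepsilon\min\Big\{\frac{\tau^2}{\sigma+2},|\tau|,d\Big\}\Big).$$

*Moreover, $|L(i\tau)|\le e^{-c\varepsilon|\tau|}$ for $|\tau|\ge2$.*

**Proof.** Malmstén's formula gives

$$-\log\frac{|B(\sigma+i\tau)|}{B(\sigma)}=\int_0^\infty(1-\cos\tau y)\,e^{-Dy}\frac{e^{2Ny}-1}{1-e^{-2y}}\frac{dy}y.$$

The fraction is at least $N$, which proves the first bound.

For $R$, the corresponding integral is $\int(1-\cos\tau y)e^{-\sigma y}g(y)\,dy$. Restrict it to $[y_0,2y_0]$, where $1/y_0=\min\{\kappa,\max(\sigma+2,|\tau|)\}$. Since $(\sigma+2)y_0$ is bounded, Lemma 1 bounds this part below by $c\,\varepsilon y_0^{-1}\min(1,\tau^2y_0^2)$. This gives the second bound. The same argument with $\ell$ and $y_0=1/|\tau|$ gives the third. $\square$

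Since $N\ge3/2$, the inversion integrals for $p$ and $p_2$ converge absolutely on each line $\Re s=\sigma\in[0,d[$.

## 3. The auxiliary family $F_{a,b}$

For $a>0$ and $b\ge0$, define

$$F_{a,b}(v)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\exp\Big(\frac{z^3}6+\frac{bz^2}2+\frac a4z\log z+vz\Big)dz.$$

At $z=i\tau$ the integrand has modulus $\exp(-b\tau^2/2-\pi a|\tau|/8)$, so $F_{a,b}(v)$ is jointly continuous.

The function $\exp(\frac a4z\log z)$ is the transform of a Landau law, that is, a totally skewed stable law of index one. Its density is strictly positive [17]. Thus $F_{a,b}$ is an Airy function convolved with a Gaussian law and a Landau law.

**Definition 1.** *With $\inf\emptyset=\infty$, put*

$$a_*=\inf\{a>0\mid F_{a,0}\ge0\},\qquad b(a)=\inf\{b\ge0\mid F_{a,b}\ge0\}.$$

Both infima are attained when finite, by continuity and the next lemma. Their finiteness is proved in Section 5.

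**Lemma 3.** *Suppose that $F_{a,b}\ge0$, $a'\ge a$, $b'\ge b$ and $(a',b')\ne(a,b)$. Then $F_{a',b'}>0$ everywhere. Furthermore, $a_*>0$.*

**Proof.** A non-negative $F_{a,b}$ is a probability density, and $F_{a',b'}$ is its convolution with a strictly positive density. If $a_*$ were zero, Lévy's continuity theorem would make $e^{-i\tau^3/6}$ a characteristic function. A characteristic function of modulus one has the form $e^{ic\tau}$, so this is impossible. $\square$

## 4. The spectral density in high dimension

Throughout this section we fix $a_0,b_0>0$ and assume that

$$a:=\varepsilon d^{2/3}\ge a_0,\qquad\kappa=\kappa_0+\delta,\qquad0\le\delta\le b_0d^{2/3}. \tag{4.1}$$

The dimension is large, so $\kappa\le d$ and $D\le5d$ in Lemma 2. The constants $c,C$ depend only on $a_0,b_0$. Note that $\varepsilon d\ge a_0d^{1/3}$.

Write $M=Le^Q$, where $Q(s)=\log\Gamma(\frac{d-s}2)-\log\Gamma(\kappa+1+\frac s\lambda)$, and put

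$$u_0=-Q'(0)+\eta\log\varepsilon,\qquad\Theta(s)=Q(s)-Q(0)-Q'(0)s,\qquad\tilde L(s)=\varepsilon^{\eta s}L(s).$$

Then $u_0>0$, and $\tilde p(v)=p(u_0+v)/M(0)$ has the transform $\tilde M=\tilde Le^\Theta$. Let $q$ be the probability density with transform $\tilde L$. Finally, let $\gamma=\varepsilon/d+d^{-4/3}$, so that

$$\gamma\le C\varepsilon^2,\qquad\gamma\le C\varepsilon d^{-2/3},\qquad d^{-2}\le C\varepsilon^3. \tag{4.2}$$

**Lemma 4.** *The following statements hold:*

(i) *$|\Theta''(s)|\le C(\gamma+|s|/d^2)$ for $|s|\le d/4$.*

(ii) *$(\log\tilde L)'(s)=\eta\log(\varepsilon s)+O(\varepsilon)$ for $|s|\ge1$, $\Re s\ge-4|\Im s|$.*

(iii) *$q(v)\ge c\,\varepsilon e^{-\lambda v}/v^2$ for $v\ge C\varepsilon$.*

**Proof.** Let $\psi=\Gamma'/\Gamma$. From $\psi'(z)=1/z+O(z^{-2})$ we get

$$\Theta''(s)=\frac{\lambda^2\kappa-2d+(\lambda+2)s}{2(d-s)(\lambda^2\kappa+\lambda s)}+O(d^{-2}),\qquad\lambda^2\kappa-2d=\lambda^2\delta+O(\varepsilon d). \tag{4.3}$$

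This proves (i). Next,

$$\log\tilde L(s)=s\int_{1/2}^{1/\lambda}[\psi(1+ts)+\log\varepsilon]\,dt. \tag{4.4}$$

Differentiation and the asymptotics of $\psi$ and $\psi'$ in a sector give (ii).

Let $X$ have density $q$. By (4.4), $\log\tilde L(i\tau/\varepsilon)=O(|\tau|\log(2/|\tau|))$ for $|\tau|\le1$, uniformly in $\varepsilon$. The laws of $X/\varepsilon$ are therefore tight, and $\mathbb P(|X|\le C_1\varepsilon)\ge3/4$ for some $C_1\ge2$.

Let $v\ge2C_1\varepsilon$. By Lemma 1, we can write $X=X_0+X_1$ with independent terms, where $X_1$ is compound Poisson with Lévy density $\varepsilon e^{-\lambda y}/(4y^2)$ on $y>v/2$. This density has mass at most $1/8$, so $\mathbb P(|X_0|\le C_1\varepsilon)\ge5/8$. Keeping only this event, together with the event that $X_1$ has exactly one jump, gives (iii). $\square$

We now show that $p$ can be negative only within a distance $O(\varepsilon)$ of $u_0$.

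**Lemma 5.** *There is an $A$ such that, for large $d$, $p(u)>0$ whenever $u\le u_0-A\varepsilon$.*

**Proof.** Let $1/\varepsilon\le\sigma\le0.95d$, and put

$$u(\sigma)=-(\log M)'(\sigma),\qquad V=(\log M)''(\sigma),\qquad V_0=\frac\varepsilon\sigma+\frac\sigma{d^2}.$$

The inequality of the means gives $V_0\ge(\varepsilon\sigma)^{1/3}d^{-4/3}$. Letting $\tau\to0$ in Lemma 2 gives $V\ge cV_0$. Conversely, $(\log R)''(\sigma)\le\varepsilon/\sigma$ by Lemma 1, and $(\log B)''(\sigma)\le C(\sigma+d^{2/3})/d^2$. Hence $V\le CV_0$.

On the line $\Re s=\sigma$ we have, in the same way,

$$|(\log M)'''|\le\frac\varepsilon{\sigma^2}+\frac C{d^2}\le C(\varepsilon\sigma)^{-1/2}V^{3/2}. \tag{4.5}$$

By inversion, $p(u(\sigma))$ is a positive multiple of

$$\int_{\mathbb R}\frac{M(\sigma+it/\sqrt V)}{M(\sigma)}\,e^{itu(\sigma)/\sqrt V}\,dt. \tag{4.6}$$

Let $d\to\infty$ and $\varepsilon\sigma\to\infty$. By (4.5), the integrand tends to $e^{-t^2/2}$. For $|t|\le d\sqrt V$, Lemma 2 bounds it by $\exp(-c\min(t^2,|t|))$, because $\sigma\sqrt V\ge c$. The remaining range contributes $O(de^{-c\varepsilon d})=o(1)$.

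Thus (4.6) tends to $\sqrt{2\pi}$. Consequently, there is an $A_1$ such that $p(u(\sigma))>0$ for large $d$ and all $\sigma\in[A_1/\varepsilon,0.95d]$.

Lemma 4 and (4.2) give $u(A_1/\varepsilon)\ge u_0-A\varepsilon$ for some $A$. At the other end, the inequalities $\psi(z)\le\log z$ and $\psi'(z)\le1/(z-1)$ give

$$4e^{2u(\sigma)}\le(d-\sigma)(\sigma+2)e^{2\kappa/\sigma}.$$

At $\sigma=0.95d$ the right-hand side is less than $0.14d^2$ for large $d$. Hence $u\le u(0.95d)$ implies $x=2e^u<d/2-1$. For such $x$ we have $S(x)>0$, since $\Omega_d>0$ on $[0,d/2-1]$. The intermediate value theorem for $u(\sigma)$ covers the remaining values of $u$. $\square$

**Lemma 6.** *There is an $A$ such that, for large $d$, $p(u)>0$ whenever $u\ge u_0+A\varepsilon$.*

**Proof.** *Step 1: $u\ge A_0\log d$, with $A_0$ a large constant.* Let $w_0=(\lambda/2)^\kappa\le e^{-\varepsilon d/4}$. We move the inversion integral for $M-w_0B$ to the line $\Re s=-\lambda-\frac14$.

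For $s=\sigma+i\tau$ with $-\lambda-\frac14\le\sigma\le0$ and $|\tau|\ge d^2$, Stirling's formula gives

$$|R(s)-w_0|\le Cd^2/|\tau|,\qquad\Re(\log B)'(s)=-\log|\tau|+O(1).$$

With Lemma 2 at $\sigma=0$, where $N\ge\lambda+\frac12$, this yields

$$|M(s)-w_0B(s)|\le d^CM(0)|\tau|^{-5/4}.$$

For $1\le|\tau|\le d^2$, the logarithmic derivatives of $M$ and $B$ are $O(\log d)$ in the same strip. Both functions are therefore at most $d^CM(0)$ in modulus. The same bound holds on the new line for $|\tau|\le1$, since $L$ is bounded there and $Q'$ and $(\log B)'$ are $O(\log d)$.

The only pole crossed is $s=-\lambda$, so

$$p(u)=K e^{-\lambda u}+w_0p_2(u)+O\big(d^CM(0)e^{-(\lambda+1/4)u}\big),\qquad K=\frac{\lambda\,\Gamma(\frac{d+\lambda}2)}{\Gamma(\varepsilon/2)\Gamma(\kappa)}.$$

Since $K\ge c\,\varepsilon M(0)$, the last term is negligible when $A_0$ is large. We also have $K\ge c\,\varepsilon\kappa^{-\delta-1/2}$. For $x\ge2\nu$ we have $|J_\nu(x)|\le Cx^{-1/2}$ [14, §13.74], and so $|p_2(u)|\le C\kappa^{-\delta}e^{-\lambda u}$. The ratio of the second term to the first is thus $O(\varepsilon^{-1}\sqrt d\,e^{-\varepsilon d/4})=o(1)$. Hence $p(u)>0$.

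*Step 2: $u=u_0+v$, with $A\varepsilon\le v\le A_0\log d$.* We compare $\tilde p$ with $q$. The constants below do not depend on $A$, once $A$ is large. Let

$$v_1=\min(v,1)\ge\varepsilon,\qquad T=c_0d\sqrt{v_1}.$$

Since $\gamma d\le C\sqrt\varepsilon$, Lemma 4(i) allows us to fix $c_0$ so small that

$$|\Theta'(s)|\le v_1/8\qquad\text{for }|s|\le2T+3. \tag{4.7}$$

Also, $\varepsilon T\ge c\sqrt{v/\varepsilon}$ for $v\le1$, and $\varepsilon T\ge cd^{1/3}$ for $v\ge1$. In particular, we may assume that $\varepsilon T\ge1$.

In the inversion integrals of $\tilde M$ and $\tilde L$, replace the segment $[-iT,iT]$ by the two oblique segments

$$s=-\tfrac32\lambda+r(-1\pm i),\qquad0\le r\le T,$$

and the horizontal segments joining their ends to $\pm iT$. There are three contributions to $\tilde p(v)-q(v)$.

(a) The residue of $\tilde L$ at $-\lambda$ is $O(\varepsilon)$, and $\Theta(-\lambda)=O(\gamma)$. The pole contributes $O(\varepsilon\gamma e^{-\lambda v})$.

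(b) On the oblique segments, $|\tilde L(s)|\le Ce^{C\varepsilon r}\le Ce^{vr/4}$. This is clear for $r\le1$. For $r\ge1$, integrate Lemma 4(ii) horizontally from $\pm ir$, where $|\tilde L|\le1$, and use that $\varepsilon r\log(1/\varepsilon r)\le1$. By (4.7) and Lemma 4(i),

$$|e^{\Theta(s)}-1|\le C\big(\gamma(1+r)^2+d^{-2}(1+r)^3\big)e^{vr/4}.$$

Since $|e^{sv}|=e^{-3\lambda v/2-vr}$, these segments contribute $O\big(e^{-3\lambda v/2}(\gamma v_1^{-3}+d^{-2}v_1^{-4})\big)$.

(c) Let $G$ be $\tilde M$ or $\tilde L$. On the horizontal segments, Lemma 4(ii), (4.7) and $\varepsilon T\ge1$ give

$$\frac\partial{\partial\Re s}\log|G(s)e^{sv}|\ge v-C\varepsilon-v/8\ge v/2.$$

Their contribution is therefore $O(|G(iT)|/v)$. By Lemma 2, these segments and the vertical half-lines together contribute $O(\varepsilon^{-1}e^{-c\varepsilon T})$.

Now divide by the lower bound in Lemma 4(iii) and use (4.2). For $A\varepsilon\le v\le1$,

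$$\Big|\frac{\tilde p(v)}{q(v)}-1\Big|\le C\Big(\gamma+\frac\varepsilon v+\frac{\varepsilon^2}{v^2}+\frac{v^2}{\varepsilon^2}e^{-c\sqrt{v/\varepsilon}}\Big).$$

For $\max(1,A\varepsilon)\le v\le A_0\log d$, the same quantity is at most

$$C\big(\gamma\log^2d+d^{-2/3}+d^Ce^{-cd^{1/3}}\big).$$

Both bounds are less than one when $A$ and $d$ are large. Since $u_0>0$, the two steps cover all $u\ge u_0+A\varepsilon$. $\square$

**Theorem 2.** *Consider a sequence of parameters with $1\le\lambda<2$, $\delta\ge0$ and*

$$d\to\infty,\qquad\varepsilon d^{2/3}\to\bar a\in\,]0,\infty],\qquad\delta d^{-2/3}\to\bar b<\infty.$$

(i) *If $\bar a=\infty$, or if $F_{\bar a,\bar b}>0$ everywhere, then $\rho_{\lambda,\kappa}\in\Phi_d$ eventually.*

(ii) *If $\bar a<\infty$ and $F_{\bar a,\bar b}$ takes a negative value, then $\rho_{\lambda,\kappa}\notin\Phi_d$ eventually.*

**Proof.** Passing to subsequences, we may assume that $\varepsilon$ converges. We have

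$$\varepsilon\tilde p(\varepsilon v)=\frac1{2\pi}\int_{\mathbb R}\tilde M(i\tau/\varepsilon)e^{i\tau v}\,d\tau.$$

By Lemma 2, the integrand is bounded by $Ce^{-c|\tau|}$ for $|\tau|\le\varepsilon d$, and the rest contributes $O(\varepsilon de^{-c\varepsilon d})=o(1)$. Pointwise convergence of $\tilde M(z/\varepsilon)$ on the imaginary axis therefore implies uniform convergence in $v$.

If $\varepsilon\to0$, then (4.4) gives $\tilde L(z/\varepsilon)\to\exp(\frac z4\log\frac z2)$. Otherwise $\tilde L(z/\varepsilon)$ tends to the transform of an affine image of the logarithm of a positive stable variable. In both cases the limit law has a continuous, strictly positive density.

If $\bar a=\infty$, then $\Theta(z/\varepsilon)\to0$ by Lemma 4(i), so $\varepsilon\tilde p(\varepsilon v)$ tends to that density. If $\bar a<\infty$, then $\varepsilon\to0$ and (4.3) gives

$$\Theta(z/\varepsilon)\to\frac{z^3}{6\bar a^3}+\frac{\bar bz^2}{2\bar a^2}.$$

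The limit of $\varepsilon\tilde p(\varepsilon v)$ is then $\bar aF_{\bar a,\bar b}\big(\bar av+\frac{\bar a}4\log\frac{\bar a}2\big)$.

This proves (ii). Under the hypothesis of (i), it proves that eventually $p>0$ on $|u-u_0|\le A\varepsilon$. Lemmas 5 and 6 cover the other values of $u$. $\square$

## 5. The Kuttner–Golubov function

We first treat the range in which $\varepsilon d^{2/3}$ is small. For $\kappa\ge d/2$, put $m=\nu/2$, $h=(\kappa-d/2)/2$ and

$$I_d(\kappa)=\int_{d/2}^\kappa\log\frac{\kappa+d/2}{2t}\,dt=-\int_0^h\log\Big(1-\frac{t^2}{m^2}\Big)dt.$$

This function increases strictly from $0$ to $\infty$, and

$$\frac{h^3}{3m^2}\le I_d(\kappa)\le\frac{h^3}{m^2}. \tag{5.1}$$

**Theorem 3.** *There are absolute constants $\Lambda_0,C$ with the following property. If $d\ge1$ and*

$$\Lambda:=\log\frac1{(2-\lambda)d^{2/3}}\ge\Lambda_0,$$

*then*

$$\Lambda-C\Lambda^{1/3}\le I_d(k_d(\lambda))\le\Lambda+\Lambda^{1/3}.$$

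**Proof.** All constants here are absolute, and $\Lambda$ is large. Consider $\kappa$ such that $I=I_d(\kappa)$ lies in $[\Lambda/2,2\Lambda]$, and put $y_1=\nu^{-2/3}$. By (5.1),

$$hy_1\asymp I^{1/3},\qquad\nu\ge I,\qquad1\le\nu/d\le CI,\qquad e^{-\Lambda}\le\varepsilon/y_1\le CI^{2/3}e^{-\Lambda}. \tag{5.2}$$

For the third relation, note that $\kappa>d$ implies $h\ge m/3$, and hence $\nu\le CI$. It follows from (5.2) that $\kappa\ge\kappa_0$ and $y_1\ge1/\kappa$.

Let $P(t)=p_2(t+\log m)/B(0)$. By (2.2) and Stirling's formula,

$$P(t)=\omega e^{-2ht}j(t),\qquad j(t)=\nu^{1/3}J_\nu(\nu e^t),\qquad cI^{-1/2}e^{-I}\le\omega y_1\le Ce^{-I}. \tag{5.3}$$

We use three standard facts:

- $j(t)>0$ for $t\le0$, by [14, §15.3].
- $|j|\le1$, by [10].
- $j(y_1z)\to2^{1/3}\mathrm{Ai}(-2^{1/3}z)$ locally uniformly as $\nu\to\infty$, by [11, (10.19.8)].

By (2.4), positive definiteness is equivalent to $\mathbb EP(t-Y)\ge0$ for all $t$.

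*Positive definiteness when $I=\Lambda+\Lambda^{1/3}$.* We first locate the mass of $P$. We have $\int P=1$ and

$$-\int tP(t)\,dt=\log m-\tfrac12\psi(d/2)-\tfrac12\psi(\kappa+1)\le w+\frac1d,\qquad w=\frac12\log\frac{m^2}{m^2-h^2}.$$

By (5.2) and (5.3),

$$\int_{-y_1}^\infty(1+|t|/y_1)|P(t)|\,dt\le Ce^{-I+CI^{1/3}}\le\frac1{10}.$$

Since $P>0$ on the negative axis, Markov's inequality shows that $P$ has mass at least $1/2$ on $[-w',-y_1]$, where $w'=3(w+1/d+y_1)$. From $m^2-h^2=\kappa d/2$ and (5.2) we get $e^{\lambda w'}\le CI^3$ and $w'\le CI^2y_1$.

Now put

$$g_1(y)=\frac{\varepsilon e^{-\lambda y}}{16y^2}\mathbf 1_{y\ge y_1},\qquad W(t)=\frac{e^{-\lambda t}}{(1+t/y_1)^2}\mathbf 1_{t\ge0}.$$

The location of the mass gives

$$P_+*g_1\ge cI^{-7}\varepsilon y_1^{-2}\,W\ge cI^{-7}e^{-\Lambda}y_1^{-1}\,W.$$

On the other hand, $P_-\le\omega W$, because $2h\ge\lambda+2/y_1$. Since $g_1\le\varepsilon W/(4y_1^2)$ and $W*W\le8y_1W$, we also have $g_1*W\le2(\varepsilon/y_1)W$. Therefore

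$$\sum_{n\ge0}\frac{P*g_1^{*n}}{n!}\ge P_+*g_1-\omega e^{2\varepsilon/y_1}W\ge y_1^{-1}\big(cI^{-7}e^{-\Lambda}-Ce^{-I}\big)W\ge0.$$

By Lemma 1, $g\ge g_1$. Convolving with the compound Poisson law of Lévy density $g-g_1$ gives $\mathbb EP(t-Y)\ge0$.

*Failure when $I=\Lambda-C_1\Lambda^{1/3}$.* Write $Y=Y_1+Y_2$, where $Y_1$ collects the jumps of size at most $1/(4h)$, and let $Z=Y_1-\mathbb EY_1$. By (5.2), $h\varepsilon\le CIe^{-\Lambda}$ is small. Lemma 1 gives

$$\mathbb P(|Z|>1/h)\le h\varepsilon/4,\qquad\mathbb Ee^{4hZ}\le e^{4h\varepsilon},\qquad\mathbb P(Y_2\ne0)\le4h\varepsilon.$$

Fix $z_0>0$ with $\mathrm{Ai}(-2^{1/3}z_0)<0$. Since $1/h=o(y_1)$, we have $j(z_0y_1-Z)\le-c$ when $|Z|\le1/h$. The Cauchy–Schwarz inequality on the complementary event shows that

$$\mathbb E\big[e^{2hZ}j(z_0y_1-Z)\big]\le-c.$$

By (5.3), $\mathbb EP(z_0y_1-Z)\le-y_1^{-1}e^{-I-CI^{1/3}}$.

Lemma 2 with $N=2h+1$ gives $\sup|P|\le C\nu/\sqrt h\le C/y_1$. At the point $t=z_0y_1+\mathbb EY_1$, we conclude that

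$$y_1\,\mathbb EP(t-Y)\le-\tfrac12e^{-I-CI^{1/3}}+CIe^{-\Lambda}.$$

This is negative if $C_1$ is large. By (1.2), $k_d(\lambda)$ lies between the two values of $\kappa$ just considered. $\square$

For fixed $d$, we have $I_d(\kappa)\sim(1-\log2)\kappa$ as $\kappa\to\infty$. This gives the growth of $k_d$, and in particular of Kuttner's original function $k_1$.

**Corollary 1.** *For each $d\ge1$,*

$$k_d(\lambda)\sim\frac1{1-\log2}\,\log\frac1{2-\lambda}\qquad\text{as }\lambda\to2.$$

The main result can now be stated.

**Theorem 4.** *We have $0<a_*<\infty$. The function $b(a)$ is finite, is positive for $a<a_*$ and vanishes for $a\ge a_*$. Moreover:*

(i) *For each $\theta\in\,]0,1[$ and all sufficiently large $d$,*

$$k_d(\lambda)=\lambda+\frac{d-1}2\qquad\text{for }0<\lambda\le2-(1+\theta)a_*d^{-2/3},$$

$$k_d(\lambda)>\lambda+\frac{d-1}2\qquad\text{for }2-(1-\theta)a_*d^{-2/3}\le\lambda<2.$$

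(ii) *For each $a>0$,*

$$k_d(2-ad^{-2/3})=\frac d2+\big(b(a)+o(1)\big)d^{2/3}\qquad\text{as }d\to\infty.$$

**Proof.** There are $a_1,d_1$ such that $\rho_{\lambda,\kappa_0}\in\Phi_d$ whenever $d\ge d_1$ and $1\le\lambda\le2-a_1d^{-2/3}$. Otherwise a sequence of exceptions would contradict Theorem 2(i) with $\bar a=\infty$. Theorem 2(ii) now forces $F_{a_1,0}\ge0$, so $a_*<\infty$. By Lemma 3, $a_*>0$, and $b(a)=0$ exactly when $a\ge a_*$.

For fixed $a\le e^{-\Lambda_0}$, Theorem 3 and (5.1) give $k_d(2-ad^{-2/3})\le d/2+O(d^{2/3})$. Theorem 2(ii) then forces $F_{a,b}\ge0$ for large $b$. By Lemma 3, $b(a)$ is finite for every $a$.

If $b>b(a)$, then $F_{a,b}>0$ by Lemma 3. If $0\le b<b(a)$, then $F_{a,b}$ takes a negative value. Applying Theorem 2 with $\delta=bd^{2/3}$ proves (ii).

For the equality in (i), Theorem 1 handles $\lambda\le1$. If there were exceptions with $\lambda>1$ and $d\to\infty$, a subsequence would satisfy $\varepsilon d^{2/3}\to\bar a\in\,]a_*,\infty]$. When $\bar a$ is finite, $F_{\bar a,0}>0$ by Lemma 3. In either case Theorem 2(i), with $\delta=0$, gives a contradiction.

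Finally, (ii) with $a=(1-\theta)a_*$ and the monotonicity of $k_d$ give $k_d(\lambda)\ge d/2+cd^{2/3}$ throughout the second range in (i). This exceeds $\kappa_0$ for large $d$. $\square$

***Remark 1.*** Comparing Theorems 3 and 4(ii) gives $b(a)\sim(6\log(1/a))^{1/3}$ as $a\to0$. Theorem 3 and monotonicity also show that $k_d(\lambda)\sim d/2$ whenever $d\to\infty$ and $\log(1/(2-\lambda))=o(d)$.

## 6. Comparison with completely monotonic models and conclusions

For $n\ge2$, Williamson [15] showed that a continuous $\varphi$ on $[0,\infty[$ is $n$-times monotone if and only if

$$\varphi(t)=\int(1-rt)_+^{n-1}\,d\mu(r)$$

for a finite positive measure $\mu$ on $[0,\infty[$. Theorem 4 therefore yields a criterion of Pólya type with the best possible number of derivatives.

**Corollary 2.** *Let $a>a_*$, let $d$ be sufficiently large, and let $0<\lambda\le2-ad^{-2/3}$. Then $\varphi(t^\lambda)\in\Phi_d$ for every continuous $n$-times monotone $\varphi$ if and only if $n\ge\lambda+(d+1)/2$.*

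At $\lambda=2$, no finite order of monotonicity suffices, even on the line. Corollary 2 shows that order $d/2+3$ suffices as soon as $2-\lambda$ exceeds a constant multiple of $d^{-2/3}$. It applies, for example, to Dagum functions which are multiply but not completely monotonic.

Large dimensions also govern smooth models in small dimensions. For an integer $j\ge1$, consider the Buhmann function

$$\int_t^1(r^2-t^2)^{j-1}(1-r^\lambda)^\kappa\,r\,dr,\qquad0\le t\le1,$$

extended by zero. Its spectral density in $\mathbb R^d$ is a positive multiple of that of (1.1) in $\mathbb R^{d+2j}$; see [12, Theorem 1]. Fix $d$ and $\lambda<2$. For all large $j$, this compactly supported model is then valid exactly when $\kappa\ge\lambda+j+(d-1)/2$. For $\lambda=1$ this is the known condition for Wendland's functions.

The present arguments leave two questions open: the numerical value of $a_*$, and whether, in each dimension, the set of $\lambda$ with $k_d(\lambda)=\kappa_0$ is an interval.
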